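\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\title{Twisted vortices and Runge approximation for Hitchin's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every solution of Hitchin's equations on an open Riemann surface is a limit, on compact subsets, of solutions defined on closed Riemann surfaces. Finitely many jets can be matched exactly. Consequently, every harmonic map from a surface to a symmetric space of noncompact type is locally approximated by the equivariant harmonic maps of nonabelian Hodge theory. The same holds within the class of minimal surfaces and within the class of period maps. The given solution is first extended to a twisted vortex on a closed surface, and the twisting form is then approximated by Higgs fields on branched double covers.
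\end{abstract}

\maketitle

\section{Introduction}

The self-dual Yang--Mills equations in four dimensions, reduced along two translations, become conformally invariant equations on a Riemann surface. These are Hitchin's equations \cite{Hit}
\begin{equation}\label{eq:hitchin}
\bar\partial\phi=0,\qquad F_h+[\phi,\phi^{*_h}]=0
\end{equation}
for a Higgs field $\phi$ and a Hermitian metric $h$. Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of the isometry group, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Solutions of \eqref{eq:hitchin} with structure group $K$ and Higgs field in $\mathfrak p^{\C}$ correspond to equivariant harmonic maps from the universal cover to $X$. The map is conformal, hence a branched minimal surface, exactly when $\phi$ is null for the Killing form.

The equations belong to a larger family of vortex equations. Let $V$ be a finite dimensional Hermitian vector space and $K\subset U(V)$ a compact connected group. Write $H\subset GL(V)$ for its complexification and $\m=i\mathfrak k$. Fix an invariant inner product $B$ on $\m$, extended complex bilinearly to $\mathfrak h$, and define $\mu:\operatorname{End}V\to\mathfrak h$ by $B(\mu(S),\xi)=\tr(S\xi)$. On a holomorphic principal $H$-bundle, a metric is locally a map $h$ to $\exp\m$, and a Higgs field is locally $\phi=\varphi\,dz$ with $\varphi$ holomorphic and $V$-valued. The equation is
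\begin{equation}\label{eq:vortex}
iF_h+\mu(T_\phi h)=0,\qquad\text{where }F_h=\bar\partial(h^{-1}\partial h),\quad T_\phi=\varphi\varphi^*\, i\,dz\wedge d\bar z .
\end{equation}
For $V=\mathfrak p^\C$ and $B$ the Killing form this is \eqref{eq:hitchin}. Another choice of $V$ gives variations of Hodge structure \cite{Sim}.

On a closed surface, the theorems of Hitchin, Donaldson, Corlette and Simpson \cite{Hit,Do1,Cor,Sim} identify the solutions of \eqref{eq:hitchin} with the points of a finite dimensional moduli space. Much recent work concerns the pointwise geometry of the corresponding harmonic maps; see the survey \cite{Li}. For special families, the maximum principle on the closed surface gives inequalities which a general local solution does not satisfy. Examples are the positivity of the Jacobian for Fuchsian representations \cite{Sam,SY} and the negative curvature of cyclic Hitchin minimal surfaces \cite{DL,ST}.

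This article answers the following question: \emph{which local solutions occur, approximately or to finite order, on closed surfaces?} We show that all of them do (Theorem \ref{thm:main}). This remains true if the maps are required to be conformal, or to be period maps (Theorem \ref{thm:maps}). We have not seen the question recorded as a conjecture. Our result concerns all representations together, and it does not decide the pointwise conjectures of \cite{DL,Li} about the Hitchin component.

The closest precedents known to us are Donaldson's Runge theorem for instantons \cite{Do2}, Gournay's theorem for pseudo-holomorphic curves \cite{Gou}, and the approximation theorems of Alarc\'on, Fern\'andez and L\'opez for minimal surfaces in $\mathbb R^n$ \cite{AFL,AL}. For holomorphic maps to algebraic varieties there is the theorem of Demailly, Lempert and Shiffman \cite{DLS}. In Euclidean space a minimal surface is determined by its holomorphic data. In our setting it is not enough to approximate $\phi$, because the metric $h$ on a closed surface depends on the Higgs field everywhere. We control $h$ by letting the Higgs field oscillate outside the given region, so that in the limit it acts as a prescribed source. Such limiting terms are familiar in homogenization \cite{CM}.

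In Section \ref{sec:twisted} we extend a local solution to a twisted vortex on a closed surface, and show that it persists under weak perturbations of the twisting form. In Section \ref{sec:covers} the twisting form is approximated by Higgs fields on branched double covers. Section \ref{sec:main} combines these steps, and Section \ref{sec:maps} draws the geometric consequences.

\section{Twisted vortices}\label{sec:twisted}

Throughout, $\A\subset V$ is one of the following cones:
\begin{enumerate}
\item[(I)] $\A=V$;
\item[(II)] the null cone of a nondegenerate $K$-invariant complex quadratic form on $V$, where $\dim V\geq3$.
\end{enumerate}
In both cases $\A$ is irreducible and $H$-invariant, and it spans $V$. Let $\Cc$ be the convex cone of finite sums of matrices $aa^*$ with $a\in\A$.

\begin{definition}[twisted vortices]
A \emph{twisting form} is a $2$-form $T$ with values in Hermitian matrices, which transforms by $T\mapsto gTg^*$ under a change of frame. A metric $h$ is a \emph{twisted vortex} for $T$ if
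\begin{equation}\label{eq:twisted}
iF_h+\mu(Th)=0 .
\end{equation}
\end{definition}

The terminology is adapted from Yao \cite{Yao}, who adds an external $(1,1)$-form to the abelian vortex equation.

\begin{lemma}\label{lem:cone}
The cone $\Cc$ has nonempty interior in the space of Hermitian matrices. There is a $K$-invariant $S\in\inte\Cc$ such that the central element $\lambda=\mu(S)$ satisfies $\exp(2\pi i\lambda)=1$. If $V=\mathfrak p^\C$, and the quadratic form in case \textup{(II)} is the Killing form, we can take $\lambda=0$.
\end{lemma}

\begin{proof}
Suppose that a Hermitian matrix $P$ satisfies $a^*Pa=0$ on $\A$. Near a smooth point of $\A$, the function $b^*Pa$ is holomorphic in $a$, antiholomorphic in $b$, and zero on the diagonal. So it vanishes identically there. Every nonempty open subset of $\A$ spans $V$, hence $P=0$. This proves the first claim.

By averaging, the $K$-invariant elements of $\inte\Cc$ form a nonempty open cone among invariant Hermitian matrices. The map $\mu$ is equivariant and maps Hermitian matrices onto $\m$. It therefore maps this cone onto an open cone in $\m^K$. That cone meets the full lattice $\{\lambda\in\m^K:\exp(2\pi i\lambda)=1\}$.

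If $V=\mathfrak p^\C$, complex conjugation preserves $\A$ and changes the sign of $\mu$, so we may use $S+\bar S$.
\end{proof}

\subsection{Extension to a closed surface}

Let $(\phi,h)$ solve \eqref{eq:vortex} on an open Riemann surface $U$, with $\phi$ taking values in $\A$. Since $H$ is connected, the bundle is holomorphically trivial \cite{Gra}, and we fix a trivialization. Let $\Omega\Subset U$ be a connected domain with real analytic boundary. Every compact subset of $U$ lies in such a domain.

Let $\Sigma$ be the double of $\bar\Omega$, with a K\"ahler form $\omega$. Then $\Sigma\setminus\bar\Omega$ is connected, and by reflection a neighbourhood $U_0$ of $\bar\Omega$ in $U$ is identified with one in $\Sigma$. Choose a point $\infty\in\Sigma\setminus\bar U_0$ and a coordinate $\zeta$ centred there. Put $\Sigma^\circ=\Sigma\setminus\{\infty\}$.

\begin{proposition}\label{prop:extension}
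The trivial bundle on $\Sigma^\circ$ has a holomorphic extension to $\Sigma$ which carries a smooth twisting form $T_0$ with values in $\Cc\,\omega$ and a smooth twisted vortex $h_0$ for $T_0$, such that
\[
(T_0,h_0)=(T_\phi,h)\ \text{ near }\bar\Omega,\qquad T_0/\omega\in\inte\Cc\ \text{ outside }U_0 .
\]
The transition function at $\infty$ is meromorphic, and it is the identity if $\lambda=0$.
\end{proposition}

\begin{proof}
Take a cutoff function $\beta\geq0$ supported in $U_0$ and equal to $1$ on a neighbourhood $U_1$ of $\bar\Omega$. Let $h_1:\Sigma\to\exp\m$ be smooth, equal to $h$ on $\operatorname{supp}\beta$ and to $1$ near $\infty$. With $g_1=h_1^{1/2}$, the $\m$-valued form
\[
\eta=-g_1(iF_{h_1})g_1^{-1}-\beta\,\mu(g_1T_\phi g_1)
\]
vanishes on $U_1$ and near $\infty$. Let $\iota$ be a linear right inverse of $\mu$, from $\m$ to Hermitian matrices. Choose $\Lambda>0$ so large that $\iota(\eta/\omega)+\Lambda S\in\inte\Cc$ everywhere.

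On $\Sigma\setminus\Omega$ solve $i\partial\bar\partial u=\Lambda\omega$ with zero boundary values. Let $\mathcal G$ be the Green function of $\Sigma\setminus\bar\Omega$ with singularity $-\log|\zeta|^2$. By the Hopf lemma, $u+N\mathcal G>0$ on this domain for a large integer $N$. Choose $\delta>0$ with $\{u+N\mathcal G\leq2\delta\}\subset U_1$, and a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,\delta]$ and $\kappa'=1$ on $[2\delta,\infty)$. Set $\chi=\kappa(u+N\mathcal G)$, extended by zero to $\Omega$. The form $\omega_\chi=i\partial\bar\partial\chi$ on $\Sigma^\circ$ is nonnegative. It equals $\Lambda\omega$ outside $U_1$, so it extends smoothly to $\Sigma$.

Define $g_0=g_1e^{\chi\lambda/2}$, $h_0=g_0^2$ and
\[
T_0=g_0^{-1}\big(\beta\, g_1T_\phi g_1+\iota\eta+S\omega_\chi\big)g_0^{-1}.
\]
Since $\lambda$ is central, $iF_{h_0}=iF_{h_1}-\lambda\omega_\chi$, and \eqref{eq:twisted} holds on $\Sigma^\circ$. The claims about $\Cc$ follow from the choice of $\Lambda$ and the $H$-invariance of $\Cc$. Finally, extend the bundle using the frame $\exp(N\lambda\log\zeta)$, which is single valued. In this frame $h_0$ and $T_0$ are smooth at $\infty$, because $S$ commutes with $\lambda$.
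\end{proof}

\subsection{Openness}

We need to perturb $T_0$ in a topology weak enough to allow rapid oscillation and mild poles. The space $W^{1,4}(\Sigma)$ is a Banach algebra of continuous functions, and $W^{-1,4}=(W^{1,4/3})^*$ is a module over it. The embedding $W^{1,4/3}\subset L^3$ is compact, and hence so is
\begin{equation}\label{eq:compact}
L^{3/2}(\Sigma)\subset W^{-1,4}(\Sigma).
\end{equation}
Let $\m_0$ be the bundle of $h_0$-self-adjoint elements of the adjoint bundle. Norms are taken with respect to $h_0$ and $\omega$.

\begin{proposition}[openness]\label{prop:open}
There are a neighbourhood $\mathcal N$ of $T_0$ in $W^{-1,4}$ and a smooth map $s:\mathcal N\to W^{1,4}(\m_0)$, with $s(T_0)=0$, such that $h_0e^{s(T)}$ solves \eqref{eq:twisted} weakly.
\end{proposition}

\begin{proof}
The map
\[
\mathcal P(s,T)=e^{s/2}\Big(iF_{h_0}+i\bar\partial(e^{-s}\partial_{h_0}e^s)+\mu(Th_0e^s)\Big)e^{-s/2}
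\]
is smooth from $W^{1,4}\times W^{-1,4}$ to $\m_0$-valued $2$-forms of class $W^{-1,4}$. It vanishes at $(0,T_0)$, where its derivative in $s$ is
\[
Ls=i\bar\partial\partial_{h_0}s+\mu(T_0h_0s).
\]
This is a Laplacian plus lower order terms, so it is Fredholm of index zero. We compute its kernel by the usual integration by parts; compare \cite[\S2]{Yao} for the abelian case. In a unitary frame,
\[
\int_\Sigma B(Ls,s)=\|\partial_{h_0}s\|_{L^2}^2+\int_\Sigma\tr(sT_0s).
\]
If $Ls=0$, then $s$ is parallel and vanishes wherever $T_0$ is positive definite. This is the case outside $U_0$, so $s=0$. The implicit function theorem now applies.
\end{proof}

\subsection{Control of jets}

Fix points $x_1,\dots,x_r\in\Omega$, coordinates centred at them, and an integer $k\geq0$. For a section $s$ of $\m_0$ which is smooth near these points, put
\[
J(s)=\big(\partial_z^{\,l}s(x_i)\big)_{1\leq i\leq r,\ 0\leq l\leq k},
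\]
computed in a smooth unitary frame. It lies in the real vector space $\mathcal J=(\m\oplus\mathfrak h^k)^r$.

By Proposition \ref{prop:extension}, there are a small closed coordinate square $Q\subset\Sigma^\circ\setminus\bar U_0$ and finitely many nonzero $a_\alpha\in\A$ with the following properties. The matrices $a_\alpha a_\alpha^*$ span all Hermitian matrices, and on $Q$ the form $T_0$ is a combination of them with smooth positive coefficients.

\begin{proposition}\label{prop:jets}
There is an affine family $T_\tau$, $\tau\in\mathcal J$, of smooth twisting forms equal to $T_0$ outside $Q$, such that
\[
J(s(T_\tau))=\tau+O(|\tau|^2).
\]
\end{proposition}

\begin{proof}
The implicit function theorem also applies in H\"older spaces. So it suffices to show that $\xi\mapsto JL^{-1}\xi$ is onto $\mathcal J$, where $\xi$ ranges over smooth $\m_0$-valued forms supported in the interior of $Q$.

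Otherwise some nonzero functional on $\mathcal J$ annihilates the image. Regard it as a distribution $\nu$ supported at the $x_i$. Then $\gamma=(L^*)^{-1}\nu$ vanishes in the interior of $Q$. Unique continuation \cite{Aro} on the connected surface $\Sigma\setminus\{x_i\}$ shows that $\gamma$ is supported at the $x_i$. At a point of its support, the top order part of $\nu=L^*\gamma$ is then nonzero and divisible by $\partial_z\partial_{\bar z}$. This is impossible, since $\nu$ contains no mixed derivatives.
\end{proof}

For every sufficiently small $\varrho>0$, the following hold on the ball $\mathcal B=\{|\tau|\leq\varrho\}$. The forms $T_\tau$ lie in $\mathcal N$. On $Q$ they are combinations of the $a_\alpha a_\alpha^*$ with positive coefficients, jointly continuous in $\tau$ and the point. Finally,
\begin{equation}\label{eq:half}
|J(s(T_\tau))-\tau|\leq\varrho/2 .
\end{equation}
If no jets are prescribed, then $r=0$ and $\mathcal B$ is a point.

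\section{Higgs fields on branched double covers}\label{sec:covers}

We now approximate $T_\tau$, uniformly for $\tau\in\mathcal B$, by forms which come from Higgs fields.

Call a function or a $1$-form \emph{regular} if it is holomorphic on $\Sigma^\circ$ and meromorphic at $\infty$. We use the classical Runge theorem with interpolation \cite{Roy}. If $Y\subset\Sigma^\circ$ is compact and $\Sigma\setminus Y$ is connected, then a function holomorphic near $Y$ is a uniform limit on $Y$ of regular functions. These can be chosen to agree with it to any given order at finitely many points of $Y$. By adding small discs to $Y$, we can also prescribe their jets at finitely many points of $\Sigma^\circ\setminus Y$.

\subsection{Piecewise holomorphic data}

\begin{lemma}\label{lem:discs}
Given $\varepsilon>0$, there are finitely many disjoint closed coordinate discs $D_j\subset\Sigma^\circ\setminus\bar\Omega$, nonzero vectors $a_j\in\A$, and continuous functions $\sigma_j:\mathcal B\to(0,\infty)$ such that
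\[
\Big\|T_\tau-1_\Omega T_\phi-\sum_j\sigma_j(\tau)^2\,1_{D_j}T_{a_jdz_j}\Big\|_{W^{-1,4}}<\varepsilon\qquad(\tau\in\mathcal B).
\]
If $\mathcal B$ is a point we can take $\sigma_j=1$.
\end{lemma}

\begin{proof}
Outside $\Omega$, approximate $T_\tau$ in $L^{3/2}$ by a form which is constant on each of finitely many disjoint coordinate squares in $\Sigma^\circ\setminus(\bar\Omega\cup\partial Q)$, and zero elsewhere. On each square the constant has the form $\sum_{\alpha=1}^dc_\alpha(\tau)b_\alpha b_\alpha^*$, with fixed nonzero $b_\alpha\in\A$ and positive continuous $c_\alpha$.

Divide the square into $n^2$ equal squares. In each of them place the same pattern of $d$ disjoint interior discs, each occupying a fixed fraction $\vartheta$ of the area. On the $\alpha$-th disc take the vector $b_\alpha$ and the amplitude $(c_\alpha(\tau)/\vartheta)^{1/2}$. As $n\to\infty$ the resulting forms are bounded and converge weakly to the given constant. By \eqref{eq:compact} they converge in $W^{-1,4}$. The convergence is uniform in $\tau$, which enters only through finitely many bounded coefficients. Constant amplitudes can be absorbed into the vectors.
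\end{proof}

Put $Y=\bar\Omega\cup\bigcup_jD_j$. Its complement in $\Sigma$ is connected.

\begin{lemma}\label{lem:runge}
The form equal to $\phi$ near $\bar\Omega$ and to $a_jdz_j$ near $D_j$ is a uniform limit on $Y$ of regular $\A$-valued forms $\psi$ which agree with $\phi$ to order $k$ at each $x_i$.
\end{lemma}

\begin{proof}
There is a holomorphic function on $\Sigma^\circ$ without critical points \cite{GN}. Approximating it gives a regular $1$-form with no zeros near $Y$. After dividing by this form, we have to approximate an $\A$-valued function. In case (I) this is Runge's theorem.

In case (II) we use a standard device from minimal surface theory; compare \cite{AFL,AL}. If $\phi\equiv0$, first replace the function near $\bar\Omega$ by a small null vector times a nonzero function which vanishes to high order at the $x_i$. Choose linear coordinates in which
\[
\A=\{(a,b,c)\in\C\oplus\C\oplus\C^{\dim V-2}:\ ab=c\cdot c\}.
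\]
For a generic choice, the component $a$ of our function is not identically zero on any component of $Y$. Enlarge $Y$ slightly, so that $a$ has no zeros on its boundary.

Approximate $a$ by a regular function $a'$ which agrees with it to high order at its zeros and at the $x_i$. Then $a'/a$ is holomorphic and close to $1$ on $Y$. Next approximate $c$ by a regular $c'$ which agrees with it to high order at the same points, and which vanishes to high order at the finitely many other zeros of $a'$. Then $b'=c'\cdot c'/a'$ is regular. It is close to $b$ on $\partial Y$, hence on $Y$, and it has the required jets.
\end{proof}

\subsection{Cutting off by a square root}

A regular form is uncontrolled away from $Y$. We suppress it there by a scalar factor, which preserves the cone $\A$.

\begin{lemma}\label{lem:cutoff}
Let $w_1,\dots,w_p$ be nonconstant regular functions, and let $\Pi=\{|w_l|<1\text{ for all }l\}$. Let $M\geq0$ be a continuous function on $\Sigma^\circ$ with polynomial growth at $\infty$, and let $\varepsilon>0$. If the integers $m_1,\dots,m_p$ are all sufficiently large, there are constants $1\leq|c_l|\leq2$ such that
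\[
R=\prod_{l=1}^p(1+c_lw_l^{m_l})
\]
has only simple zeros and $\big\|(|R|^{-1}-1_\Pi)M\big\|_{L^{3/2}}<\varepsilon$.
\end{lemma}

\begin{proof}
Since $|z|^{-3/2}$ is locally integrable in the plane,
\[
\int_{1\leq|c|\leq2}|1+ct|^{-3/2}\,dA(c)\leq C\max(1,|t|)^{-3/2}\qquad(t\in\C).
\]
At each point of $\Sigma^\circ$, average $\big||R|^{-1}-1_\Pi\big|^{3/2}M^{3/2}$ over the $c_l$. The result is at most
\[
C'M^{3/2}\prod_l\max(1,|w_l|)^{-3m_l/2}.
\]
Each $w_l$ has a pole at $\infty$, so this is uniformly bounded once the $m_l$ are large. Off the null set $\bigcup_l\{|w_l|=1\}$, the average tends to zero as $\min m_l\to\infty$. In $\Pi$ this holds because $R\to1$, and elsewhere it follows from the displayed bound.

By dominated convergence and Fubini's theorem, the required inequality holds for a set of $(c_l)$ of positive measure. For almost every $(c_l)$, each factor has simple zeros and distinct factors have no common zero.
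\end{proof}

\begin{proposition}\label{prop:cover}
Given $\varepsilon>0$, there are a branched double cover $C\to\Sigma$ of genus at least two, a holomorphic section $e:\Omega\to C$, and a continuous family $\phi_\tau$, $\tau\in\mathcal B$, of holomorphic $\A$-valued Higgs fields on the pulled back bundle, with the following properties.
\begin{enumerate}
\item $T_{\phi_\tau}$ descends to $\Sigma$, depends continuously on $\tau$ in $L^{3/2}$, and satisfies $\|T_{\phi_\tau}-T_\tau\|_{W^{-1,4}}<\varepsilon$.
\item $|e^*\phi_\tau-\phi|<\varepsilon$ on $\Omega$, and the two forms agree to order $k$ at each $x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:discs} with $\varepsilon/4$, and take $\psi$ from Lemma \ref{lem:runge}. Let $u_j$ be a regular function which is close to $1$ on $D_j$, is close to $0$ on the rest of $Y$, and vanishes to order $k+1$ at the $x_i$. Put
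\[
\psi_\tau=\Big(1+\sum_j(\sigma_j(\tau)-1)u_j\Big)\psi,\qquad M=\max_{\tau\in\mathcal B}|T_{\psi_\tau}| .
\]
If these approximations are close enough, then $\|1_YT_{\psi_\tau}-T_\tau\|_{W^{-1,4}}<\varepsilon/2$, and $|\psi_\tau-\phi|<\varepsilon/2$ on $\bar\Omega$.

Choose a neighbourhood $W\Subset\Sigma^\circ$ of $Y$ for which $\|M\|_{L^{3/2}(W\setminus Y)}$ is small. For each $x\in\Sigma^\circ\setminus Y$, Runge's theorem gives a regular function $w$ which vanishes at the $x_i$ and satisfies $|w|<1$ on $Y$ and $|w(x)|>1$. Such functions are proper on $\Sigma^\circ$. By compactness, finitely many of them give $Y\subset\Pi\subset W$.

Take $R$ from Lemma \ref{lem:cutoff}. Let $C$ be the closed Riemann surface $y^2=R$, and set
\[
\phi_\tau=\psi_\tau/y .
\]
At a simple zero of $R$ the form $dz/y$ is holomorphic on $C$. Over $\infty$, the pole of $y$ exceeds that of $\psi_\tau$ once the $m_l$ are large. Hence $\phi_\tau$ is holomorphic on all of $C$. The genus is large because $R$ has many simple zeros.

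We have $T_{\phi_\tau}=|R|^{-1}T_{\psi_\tau}$, which is as close as we like to $1_YT_{\psi_\tau}$ in $L^{3/2}$. This proves (1). On $\bar\Omega$ the function $R$ is uniformly close to $1$, and it equals $1$ to high order at the $x_i$. The branch of $y$ near $1$ defines $e$ and gives (2).
\end{proof}

\section{Approximation on closed surfaces}\label{sec:main}

For small $\varepsilon$ the form $T_{\phi_\tau}$ lies in $\mathcal N$. Put $s_\tau=s(T_{\phi_\tau})$, and let $h_\tau'$ be the pullback of $h_0e^{s_\tau}$ to $C$.

\subsection{Regularity}

\begin{lemma}\label{lem:regular}
The pair $(\phi_\tau,h'_\tau)$ is a smooth solution of \eqref{eq:vortex} on $C$.
\end{lemma}

\begin{proof}
Pullback under $z=t^2$ preserves $W^{1,4}_{\rm loc}$. The equation holds weakly away from the branch points. It also holds across them, since points have zero $W^{1,4/3}$-capacity. In a local frame it reads
\begin{equation}\label{eq:local}
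h_{z\bar z}=h_{\bar z}h^{-1}h_z+h\,\mu(\varphi\varphi^*h).
\end{equation}
The right side is in $L^2$, so $h\in W^{2,2}\subset W^{1,p}$ for every finite $p$. Elliptic bootstrapping gives smoothness.
\end{proof}

The same bootstrapping gives interior estimates on $\Omega$. A family of solutions with $h$ and $h^{-1}$ bounded in $W^{1,4}(\Omega)$, and with uniformly bounded Higgs fields, is bounded in $C^\infty_{\rm loc}(\Omega)$. Within such a family, closeness in $W^{1,4}$ therefore implies closeness in $C^\infty_{\rm loc}$.

\subsection{Existence}

\begin{theorem}[Runge approximation on closed surfaces]\label{thm:main}
Let $(\phi,h)$ solve \eqref{eq:vortex} on an open Riemann surface $U$, with $\phi$ taking values in $\A$. Let $\Omega\Subset U$ be a domain, let $x_1,\dots,x_r\in\Omega$, and let $k\geq0$. Then there are closed Riemann surfaces $C_m$ of genus at least two, smooth solutions $(\phi_m,h_m)$ of \eqref{eq:vortex} on $C_m$ with $\phi_m$ taking values in $\A$, and holomorphic embeddings $e_m:\Omega\to C_m$ covered by bundle isomorphisms, such that
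\[
e_m^*(\phi_m,h_m)\longrightarrow(\phi,h)\quad\text{in }C^\infty_{\rm loc}(\Omega).
\]
Moreover, $e_m^*(\phi_m,h_m)$ and $(\phi,h)$ have the same $k$-jet at every $x_i$.
\end{theorem}

\begin{proof}
After enlarging $\Omega$ we may assume that its boundary is real analytic. Fix a small $\varrho$. By Propositions \ref{prop:open} and \ref{prop:cover} and the interior estimates, the map $\tau\mapsto J(s_\tau)$ is continuous on $\mathcal B$, and it converges uniformly to $J(s(T_\tau))$ as $\varepsilon\to0$. By \eqref{eq:half}, for small $\varepsilon$ the map $\tau\mapsto\tau-J(s_\tau)$ sends $\mathcal B$ to itself. Brouwer's theorem gives $\tau\in\mathcal B$ with $J(s_\tau)=0$.

We claim that the whole $k$-jet of $s_\tau$ vanishes at $x_i$. Otherwise let $P$ be its first nonzero homogeneous Taylor term, of degree $d$ with $1\leq d\leq k$. Subtracting the equations of the two solutions, and using Proposition \ref{prop:cover}(2), gives
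\[
\partial_z\partial_{\bar z}s_\tau=O\big(|s_\tau|+|\nabla s_\tau|+|z|^{k+1}\big)=O(|z|^{d-1}).
\]
Hence $P$ is harmonic, that is, $P=Az^d+A^*\bar z^d$. But $J(s_\tau)=0$ forces $A=0$, a contradiction.

Now let $\varrho\to0$, choosing $\varepsilon\leq\varrho$ sufficiently small each time. Then $T_{\phi_\tau}\to T_0$ in $W^{-1,4}$, so $s_\tau\to0$ in $W^{1,4}$. Also $e^*\phi_\tau\to\phi$ uniformly. Lemma \ref{lem:regular} and the interior estimates complete the proof.
\end{proof}

\section{Harmonic maps, minimal surfaces and period maps}\label{sec:maps}

We apply Theorem \ref{thm:main} to three classes of maps. In each case, equivariant maps correspond to solutions of \eqref{eq:vortex} through the flat connection $\nabla_h+\phi+\phi^{*_h}$ \cite{Hit,Cor,Sim}.
\begin{enumerate}
\item[(a)] Harmonic maps to a symmetric space $X=G/K$ of noncompact type. Here $\A=V=\mathfrak p^\C$.
\item[(b)] Weakly conformal harmonic maps to $X$, where $\dim X\geq3$. Here $\A\subset\mathfrak p^\C$ is the null cone.
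\item[(c)] Horizontal holomorphic maps to a period domain $G/K$, where $G$ is connected and of adjoint type. Let $\mathfrak g^\C=\bigoplus\mathfrak g^j$ be the Hodge decomposition. We assume that $\mathfrak g^{\pm1}$ generate $\mathfrak g^\C$, so that $K$ acts faithfully on $\A=V=\mathfrak g^{-1}$.
\end{enumerate}

The minimal surfaces constructed so far may have branch points outside $\Omega$. For discs these can be avoided.

\begin{proposition}\label{prop:immersed}
In case \textup{(b)}, suppose that $\Omega$ is a disc with real analytic boundary, that $\phi$ has no zeros, and that $r=0$. Then the Higgs fields $\phi_m$ in Theorem \ref{thm:main} can be chosen without zeros.
\end{proposition}

\begin{proof}
Here $\Sigma^\circ=\C$. We take $\lambda=0$ and $\sigma_j=1$, so the bundle is trivial and $\psi=P(z)\,dz$ for a polynomial $P$.

First we arrange that $P$ has no zeros. If $\dim V=3$, the data near $Y$ have the form $(v_1^2,v_2^2,v_1v_2)$, because they are nowhere zero and the components of $Y$ are discs. We approximate $v_1$ and $v_2$ by coprime polynomials. If $\dim V\geq4$, we modify the proof of Lemma \ref{lem:runge}: at the zeros of $a'$ outside $Y$, we require $c'$ to agree to high order with a nonzero null vector.

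It remains to remove the zeros over $\infty$. Let $d=\deg P$. Include among the $w_l$ a linear function which is small on $Y$, and choose its exponent so that $\deg R\equiv2d\pmod4$. At each of the two points over $\infty$, the form $P\,dz/y$ vanishes to the even order
\[
\tfrac12\deg R-d-2=:2n>0 .
\]
Let $(\cdot,\cdot)$ be the Killing form. Choose a null vector $v$ which is not orthogonal to the leading coefficient of $P$, and a vector $u$ with $(u,v)=0$ and $(u,u)=1$. The skew endomorphism $Zx=(x,u)v-(x,v)u$ satisfies $Z^2x=-(x,v)v$ and $Z^3=0$. For $t\neq0$, the polynomial $P_t=\exp(tz^nZ)P$ is therefore null and nowhere zero, and it has degree $d+2n$. So $P_t\,dz/y$ is holomorphic and has no zeros on $C$. As $t\to0$ it converges uniformly on $C$ to $P\,dz/y$. Hence Proposition \ref{prop:cover} holds for it when $t$ is small.
\end{proof}

\begin{theorem}[Approximation by equivariant maps of closed surfaces]\label{thm:maps}
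Let $U$ be an open Riemann surface and $\rho:\pi_1U\to G$ a representation. Let $f:\widetilde U\to G/K$ be a $\rho$-equivariant map in one of the classes \textup{(a), (b), (c)}, and let $\Omega\Subset U$ be a domain. Then there are closed Riemann surfaces $C_m$, representations $\rho_m:\pi_1C_m\to G$, equivariant maps $f_m:\widetilde C_m\to G/K$ in the same class, and holomorphic embeddings $e_m:\Omega\to C_m$, such that
\[
f_m\circ\tilde e_m\to f\quad\text{in }C^\infty_{\rm loc}(\widetilde\Omega),\qquad \rho_m\circ(e_m)_*\to\rho\quad\text{on }\pi_1\Omega .
\]
One can require in addition either of the following.
\begin{enumerate}
\item The maps $f_m\circ\tilde e_m$ and $f$ have the same $k$-jet at a given point, for a given $k$.
\item If $f$ is a conformal minimal immersion of a disc $U$ and $\dim X\geq3$, then all the $f_m$ are minimal immersions.
\end{enumerate}
\end{theorem}

\begin{proof}
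Apply Theorem \ref{thm:main}. In the unitary frames given by $h_m^{1/2}$, the flat connections converge in $C^\infty_{\rm loc}(\Omega)$ to the flat connection of $f$. Normalize the developing maps to agree at the given point. Then the maps and the holonomies converge, by continuous dependence for ordinary differential equations. Matching sufficiently many derivatives of $(\phi,h)$ at that point gives (1). A weakly conformal map is an immersion exactly where its Higgs field is nonzero. So, after enlarging $\Omega$ to a disc, (2) follows from Proposition \ref{prop:immersed}.
\end{proof}

\begin{remark}
For $X=\mathbb H^3$, part (2) concerns the Gauss--Codazzi equations of a minimal surface. Every solution on a disc is a limit, on compact subsets, of smooth solutions on closed surfaces. These closed solutions are the minimal hyperbolic germs of Taubes \cite{Tau}.
\end{remark}

\begin{remark}
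One cannot in general ask the representations $\rho_m$ to be discrete and faithful. For $X=\mathbb H^2$ the maps $f_m$ would then be diffeomorphisms \cite{Sam,SY}, so they could not approximate a harmonic map whose Jacobian changes sign.
\end{remark}

\end{document}
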